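\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\dt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Tmax}{T_{max}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2]{\left\Vert #2\right\Vert_{L^{#1}(\Omega)}}

\title{Classical solutions to a logistic chemotaxis model with singular
sensitivity and signal production in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

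\begin{document}
\maketitle

\begin{abstract}
\noindent For all $\chi,\mu,\tau>0$ and $\kappa\in\R$ we show that the Neumann problem for
\[
\begin{cases}
u_t=\Delta u-\chi\na\cdot\big(\frac uv\na v\big)+\kappa u-\mu u^2\\
\tau v_t=\Delta v-v+u
\end{cases}
\]
in a smooth bounded domain $\Om\subset\R^n$ of any dimension $n\ge2$ has a global classical
solution, without any restriction on the size or symmetry of the initial data. The solution is
bounded if $\kappa>\frac{\chi^2}4$. Global existence persists if $\frac\chi v$ is replaced by any
smooth sensitivity that tends to zero as $v\to\infty$, however slowly.
\end{abstract}

\section{Introduction}

Whether a quadratic death term can stop chemotactic aggregation depends on how strongly the
cells react to their signal. We study this question for systems of the form
\begin{align}\label{intro:sys}
 u_t&=\Delta u-\na\cdot\big(uS(v)\na v\big)+\kappa u-\mu u^2,\\
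 \tau v_t&=\Delta v-v+u,\nonumber
\end{align}
in which a population of density $u$ grows logistically and follows the gradient of a substance,
of concentration $v$, that it secretes. The choice $S(v)=\frac\chi v$ expresses the Weber--Fechner
law and goes back to Keller and Segel \cite{KS}.

Two simpler systems show what is at stake. If $S(v)=\frac\chi v$ and $\kappa=\mu=0$, then for
$\tau=1$ solutions are global and bounded when $\chi<\sqrt{2/n}$ (\cite{Win11,Fujie}), whereas the
parabolic--elliptic version has exploding solutions when $n\ge3$ and $\chi>\frac{2n}{n-2}$
(\cite{NS}). If instead $S$ is constant, every $\mu>0$ prevents blow-up in the plane
(\cite{OTYM}), but for $n\ge3$ the known results need $\mu$ to be large compared with $S$
(\cite{Win10}; see \cite{Jiang,Parab} for recent explicit conditions). For small $\mu$, blow-up
occurs in a parabolic--elliptic variant (\cite{Fuest}); for the fully parabolic system we refer to
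the preprint \cite{Blow}.

In combination, the logarithmic sensitivity and the logistic source are well understood in
planar domains. There, solutions are global for all $\chi>0$ and $\mu>0$, and bounded if $\kappa$ is
sufficiently large; see \cite{FWY} for $\tau=0$ and \cite{AOTYM,ZZ} for the fully parabolic case.
Kurt and Shen \cite{KurtShen} removed the restriction on the dimension for $\tau=0$, with a proof
that rests on the ellipticity of the second equation. For $\tau>0$ and $n\ge3$, the existence
results that we know of require superquadratic damping or a generalized solution concept
(\cite{DWZ}), or relations between the coefficients, such as smallness of $\chi$ (\cite{Zhao}) or
largeness of $\mu$. For the weakly singular sensitivities $\chi v^{-\alpha}$, $\alpha\in(0,1)$, largeness
of $\mu$ is assumed in higher dimensions even when $\tau=0$; see the overview in \cite{LeChe}.

Does, then, an arbitrarily weak logistic damping prevent blow-up in the fully parabolic system,
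for every $\chi$ and in every dimension? To our knowledge this has been open. We show that it
does, and that only the behaviour of $S$ at infinity matters. More precisely, we consider
\begin{equation}\label{sys}
\begin{array}{rl}
 u_t&=\Delta u-\na\cdot\big(uS(v)\na v\big)+\kappa u-\mu u^2,\\
 \tau v_t&=\Delta v-v+u,\\
 \partial_\nu u&=\partial_\nu v=0,\\
 u(\cdot,0)&=u_0,\quad v(\cdot,0)=v_0
\end{array}
\end{equation}
in a bounded domain $\Om\subset\R^n$ with smooth boundary, where $S\in C^2((0,\infty))$ may have
either sign and
\begin{equation}\label{init}
 u_0\in C^0(\Ombar),\quad v_0\in W^{1,\infty}(\Om),\qquad
 u_0\ge0,\ u_0\not\equiv0,\quad v_0>0\text{ in }\Ombar.
\end{equation}

\begin{theorem}\label{thm:ge}
Let $n\ge2$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary and let $\tau>0$. There is
$\sigma=\sigma(\Om,\tau)>0$ with the following property: If $\kappa\in\R$, $\mu>0$ and
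$S\in C^2((0,\infty))$ satisfy
\begin{equation}\label{cond:S}
 \limsup_{s\to\infty}|S(s)|<\sigma\mu,
\end{equation}
then for all $(u_0,v_0)$ as in \eqref{init} the problem \eqref{sys} has a global classical solution.
In particular, if $S(s)\to0$ as $s\to\infty$, this holds for every $\mu>0$.
\end{theorem}

Our second result concerns bounds that are uniform in time. Here a singularity of $S$ at zero
has to be taken into account.

\begin{theorem}\label{thm:bd}
In the situation of Theorem \ref{thm:ge}, suppose that $S$ is bounded on $(0,1)$ or that
\begin{equation}\label{cond:kappa}
 \kappa>\frac14\limsup_{s\searrow0}s^2S(s)^2.
\end{equation}
Then $\sup_{t>0}\big(\norm\infty{u(\cdot,t)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\big)<\infty$.
\end{theorem}

For power-type sensitivities the two theorems read as follows.

\begin{corollary}\label{cor}
Let $n\ge2$ and $S(v)=\chi v^{-\alpha}$. For all $\chi,\alpha,\mu,\tau>0$, all $\kappa\in\R$ and all data as in
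\eqref{init}, the problem \eqref{sys} has a global classical solution. It is bounded if $\alpha<1$ and
$\kappa>0$, and if $\alpha=1$ and $\kappa>\frac{\chi^2}4$.
\end{corollary}

\begin{remark}
For $\alpha=1$, Corollary \ref{cor} extends the global existence results of \cite{AOTYM,ZZ} from $n=2$
to all dimensions, and that of \cite{KurtShen} from $\tau=0$ to all $\tau>0$. For constant $S$,
Theorem \ref{thm:ge} only recovers the known result for large $\mu$. We do not decide whether
solutions are bounded if $\alpha=1$ and $\kappa\le\frac{\chi^2}4$, and we do not claim that
\eqref{cond:kappa} is optimal. By Lemma \ref{lm:infty}, any time-independent positive lower bound
for $v$ implies boundedness.
\end{remark}

The $L^p$ estimate at the end of our argument is based on an idea of E.~Lankeit and J.~Lankeit
\cite{LL}. For a signal $z$ that is \emph{consumed} and perceived logarithmically, they study the
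functional
\[
 \io u^pz^{-r},
\]
adapting its use in \cite{Win11}. Consumption generates an unfavourable term of order
$ru^{p+1}z^{-r}$, and the logistic source cancels it as long as $r$ is small compared with $\mu p$.
The gradient terms, on the other hand, need $r$ to be large compared with $\chi^2$. In \cite{LL} these
two demands lead to conditions on $\chi$ and $\mu$. We apply the functional not to $v$ but to
$z=2\delta-g$, where $g$ is the recently produced part of the signal. This function is consumed by the
cells, and if $0\le g\le\delta$, they respond to it with a logarithmic sensitivity of order $\delta$. The two
demands then become $\delta^2\lesssim r\lesssim\mu\delta$, and for small $\delta$ they are compatible whatever
the value of $\mu$.

The main work is thus to show that $g$ is uniformly small. After recording local existence in
Section \ref{sec:loc} and elementary bounds in Section \ref{sec:basic}, we examine shrinking
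parabolic cylinders around an arbitrary point in Section \ref{sec:cyl}. On cylinders that carry little
mass, or on which $v$ is large, the chemotactic flux is a small perturbation. Every other cylinder
raises $v$ near the point by a fixed amount, and so the number of such cylinders is bounded. The result
is a subcritical bound for $u$, from which the smallness of $g$ follows in Section \ref{sec:z}.
Section \ref{sec:ge} contains the analysis of $\io u^pz^{-r}$ and the proof of Theorem \ref{thm:ge},
and Theorem \ref{thm:bd} is proved in Section \ref{sec:bd}. The heat kernel estimates that we use are
collected in Appendix \ref{sec:kernel}.

Several further ideas have precedents. Iteration of scale-invariant integrals is the method of
partial regularity theory (\cite{CKN}). A case distinction according to the value of the signal at a
possible singular point was used by Shi, Wang and Yang \cite{SWY1,SWY2} for consumption systems with
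constant sensitivity. Weights that exploit smallness of the signal appear in \cite{Tao}, and Jiang
\cite{Jiang} also controls the oscillation of $v$ before estimating $u$ in $L^p$. Section
\ref{sec:bd} follows the strategy of the persistence proofs in \cite{FWY,TW}.

\section{Local existence of a classical solution}\label{sec:loc}

We begin with local solvability, for which condition \eqref{cond:S} plays no role.

\begin{lemma}\label{lm:loc}
Let $\tau,\mu>0$, $\kappa\in\R$, $S\in C^2((0,\infty))$ and $q>n$, and assume \eqref{init}. There are
$\Tmax\in(0,\infty]$ and a unique classical solution of \eqref{sys} with
\[
 u,v\in C^0(\Ombar\times[0,\Tmax))\cap C^{2,1}(\Ombar\times(0,\Tmax)),\qquad
 v\in L^\infty_{loc}([0,\Tmax);W^{1,q}(\Om)),
\]
such that
\begin{equation}\label{ext}
 \Tmax=\infty\quad\text{or}\quad
 \limsup_{t\nearrow\Tmax}\big(\norm\infty{u(\cdot,t)}+\|v(\cdot,t)\|_{W^{1,q}(\Om)}\big)=\infty.
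\end{equation}
Moreover, $u>0$ in $\Ombar\times(0,\Tmax)$ and
\begin{equation}\label{vlow}
 v(\cdot,t)\ge e^{-t/\tau}\min_{\Ombar}v_0\qquad\text{for all }t\in[0,\Tmax).
\end{equation}
\end{lemma}

\begin{proof}
For $S\in C^2(\R)$, existence, uniqueness and \eqref{ext} follow from the standard contraction
argument of \cite[Lemma 3.1]{BBTW}, which is unaffected by the factor $\tau$; the quadratic source
can be truncated as in \cite[Appendix A]{LL}. The maximum principle gives $u>0$ and \eqref{vlow}.
For general $S$ and given $T_0>0$, we replace $S$ by a function in $C^2(\R)$ that agrees with $S$ on
$[e^{-T_0/\tau}\min v_0,\infty)$. By \eqref{vlow} this does not alter the problem before time $T_0$,
and by uniqueness the solutions obtained for different $T_0$ extend each other.
\end{proof}

\section{Basic properties of the solution}\label{sec:basic}

From now on, $(u,v)$ denotes the solution from Lemma \ref{lm:loc}, and we fix the length
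\[
 R:=2\max\{1,\operatorname{diam}\Om\}.
\]
All global information that we need comes from one differential inequality.

\begin{lemma}\label{lm:basic}
The function $Y:=\tau\io v^2+\frac2\mu\io u$ satisfies
\begin{equation}\label{Y}
 Y'+2\io|\na v|^2+\io v^2+\io u^2\le\frac{2\kappa}\mu\io u\qquad\text{on }(0,\Tmax),
\end{equation}
and there is $C>0$ such that for all $t\in(0,\Tmax)$
\[
 \io u(\cdot,t)+\io v(\cdot,t)+Y(t)+\int_{(t-R^2)_+}^t\io\big(u^2+|\na v|^2\big)\le C.
\]
\end{lemma}

\begin{proof}
Testing the second equation with $2v$ gives $\tau\dt\io v^2+2\io|\na v|^2+\io v^2\le\io u^2$.
Together with $\dt\io u=\kappa\io u-\mu\io u^2$ this is \eqref{Y}. By Young's inequality there hence
is $c_1>0$ with
\[
 Y'+\frac1\tau Y+2\io|\na v|^2+\frac12\io u^2\le c_1 .
\]
Thus $Y\le\max\{Y(0),\tau c_1\}$, and an integration in time completes the proof.
\end{proof}

\section{Estimates on small cylinders}\label{sec:cyl}

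In this section and the next we fix $T\in(0,\Tmax]$ and assume that
\begin{equation}\label{Sstar}
 S_*:=\sup_{\Om\times(0,T)}|S(v)|<\infty .
\end{equation}
Given a base point $(x_0,t_0)\in\Ombar\times(0,T)$, for $k\in\N_0$ we put
\[
 \rho_k:=2^{-k}R,\qquad
 Q_k:=\big(\Om\cap B_{\rho_k}(x_0)\big)\times\big((t_0-\rho_k^2)_+,t_0\big),\qquad
 t_1:=(t_0-R^2)_+,
\]
so that $Q_0=\Om\times(t_1,t_0)$. We will work with the scale-invariant quantities
\begin{align*}
 a_k&:=\rho_k^{-n}\iint_{Q_k}u,& b_k&:=\rho_k^{2-n}\iint_{Q_k}u^2,& m_k&:=a_k+\mu b_k,\\
 d_k&:=\rho_k^{-n}\iint_{Q_k}|\na v|^2,& F_k&:=\rho_k^{1-n}\iint_{Q_k}u\,|S(v)|\,|\na v|.
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
 a_k\le|B_1|^{\frac12}b_k^{\frac12}\qquad\text{and}\qquad
 F_k\le b_k^{\frac12}\Big(\rho_k^{-n}\iint_{Q_k}S(v)^2|\na v|^2\Big)^{\frac12}.
\end{equation}
Constants $C$ and $c_i$ may depend on the data of \eqref{sys} and on $S_*$, but never on the base point
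or on $k$. The letters $\Gamma$, $\Gamma_1$, $\Gamma_2$ are reserved for constants that depend on $\Om$
and $\tau$ only. The values of $C$ and $\Gamma$ may change from line to line. By $G$ we denote the
Neumann heat kernel of $\Om$.

The first equation bounds both the mass and the logistic loss in terms of the flux.

\begin{lemma}\label{lm:m}
There are $\Gamma_1>0$ and $C>0$ such that
\[
 m_k\le C\rho_k^2+\Gamma_1\sum_{j=0}^k4^{j-k}F_j\qquad\text{for all }k\in\N_0.
\]
\end{lemma}

\begin{proof}
Let $t\in((t_0-\rho_k^2)_+,t_0]$ and $\psi(y,s):=G(x_0,y,t+\rho_k^2-s)$ for $s\in[t_1,t]$. Since
$\psi_s+\Delta\psi=0$, $\partial_\nu\psi=0$ and $\io\psi=1$, we have
\begin{equation}\label{testpsi}
 \frac{\mathrm d}{\mathrm ds}\io u\psi+\frac\mu2\io u^2\psi\le\io uS(v)\na v\cdot\na\psi+\frac{\kappa^2}{2\mu}.
\end{equation}
If $t_1=0$, then $\io(u\psi)(\cdot,t_1)\le\norm\infty{u_0}$. If $t_1>0$, then $t+\rho_k^2-t_1\ge R^2$, and
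$\io(u\psi)(\cdot,t_1)\le C$ by \eqref{G} and Lemma \ref{lm:basic}.

We have $t+\rho_k^2-s\ge\max\{\rho_k^2,t_0-s\}$. Hence $|x_0-y|+\sqrt{t+\rho_k^2-s}$ is at least $\rho_k$
everywhere and at least $\rho_{j+1}$ outside $Q_{j+1}$, so that by \eqref{Gpower}
\[
 |\na\psi|\le\Gamma\sum_{j=0}^k\rho_j^{-n-1}\mathbf 1_{Q_j}\qquad\text{in }\Om\times(t_1,t).
\]
If $|y-x_0|<\rho_k$ and $(t_0-\rho_k^2)_+\le s\le t$, the time argument of $G$ lies in
$[\rho_k^2,2\rho_k^2]$, and \eqref{G} shows $\psi(y,s)\ge\Gamma^{-1}\rho_k^{-n}$. Integrating
\eqref{testpsi} over $(t_1,t)$, we thus obtain
\[
 \rho_k^{-n}\int_{\Om\cap B_{\rho_k}(x_0)}u(\cdot,t)+\mu\rho_k^{-n}\iint_{Q_k\cap\{s<t\}}u^2
 \le C+\Gamma\sum_{j=0}^k\rho_j^{-2}F_j.
\]
The estimate for $a_k$ follows by integration with respect to $t$, and that for $\mu b_k$ by choosing
$t=t_0$ and multiplying by $\rho_k^2$.
\end{proof}

The second equation, in turn, controls $d_k$. The smoothing effect of the heat semigroup yields a factor
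that is small on cylinders with little mass, namely
\[
 \theta_k:=\min\big\{1,(\mu a_k)^{\beta/2}\big\},\qquad\text{where }\beta:=\frac1{n+2}.
\]

\begin{lemma}\label{lm:d}
There are $\Gamma_2>0$ and $C>0$ such that
\[
 d_k^{\frac12}\le C\rho_k+\Gamma_2\mu^{-\frac12}\sum_{j=0}^{k-1}2^{j-k}\theta_jm_j^{\frac12}
 \qquad\text{for all }k\in\N_0.
\]
\end{lemma}

\begin{proof}
For $k=0$ the sum is empty and the claim is part of Lemma \ref{lm:basic}. Let $k\ge1$ and
$(x,t)\in Q_k$. We use the representation
\begin{equation}\label{vrep}
 v(\cdot,t)=e^{\frac{t-t_1}\tau(\Delta-1)}v(\cdot,t_1)
 +\frac1\tau\int_{t_1}^te^{\frac{t-s}\tau(\Delta-1)}u(\cdot,s)\,\mathrm ds.
\end{equation}
The gradient of the first term is bounded. For $t_1=0$ this follows from \eqref{sg3}. For $t_1>0$ it
follows from $t-t_1\ge\frac34R^2$, \eqref{sg1} and Lemma \ref{lm:basic}. Therefore, by \eqref{Gpower},
\[
 |\na v(x,t)|\le C+\Gamma\iint_{Q_0\cap\{s<t\}}\big(|x-y|+\sqrt{t-s}\big)^{-n-1}u(y,s)\,\mathrm dy\,\mathrm ds.
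\]
For $j\le k-2$ and $(y,s)\in Q_j\setminus Q_{j+1}$ with $s<t$ we have $|x-y|+\sqrt{t-s}\ge\rho_{j+2}$, so
this set contributes at most $\Gamma\rho_j^{-1}a_j$. The contribution of $Q_{k-1}$ is dominated by the
convolution of $u\mathbf 1_{Q_{k-1}}$ with
\[
 H(x,t):=\big(|x|+\sqrt t\big)^{-n-1}\mathbf 1_{\{|x|<3\rho_k,\ 0<t<4\rho_k^2\}}.
\]
Define $p_1$ and $p_2$ by $\frac1{p_1}=1-\frac\beta2$ and $\frac1{p_2}=\frac{1+\beta}2$. Then
$(n+1)p_1<n+2$, and scaling and interpolation between $L^1$ and $L^2$ show that
\[
 \|H\|_{L^{p_1}(\R^{n+1})}=\Gamma\rho_k^{\frac12},\qquad
 \|u\|_{L^{p_2}(Q_{k-1})}\le\rho_{k-1}^{\frac{n-1}2}a_{k-1}^\beta b_{k-1}^{\frac{1-\beta}2}.
\]
Since $\frac1{p_1}+\frac1{p_2}=\frac32$, Young's convolution inequality bounds the $L^2$ norm of the
convolution by the product of these two quantities. With $|Q_k|\le|B_1|\rho_k^{n+2}$ and
\eqref{CS} we arrive at
\[
 d_k^{\frac12}\le C\rho_k+\Gamma\sum_{j=0}^{k-2}2^{j-k}a_j+\Gamma a_{k-1}^\beta b_{k-1}^{\frac{1-\beta}2}
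 \le C\rho_k+\Gamma\sum_{j=0}^{k-1}2^{j-k}a_j^\beta b_j^{\frac{1-\beta}2}.
\]
Finally, \eqref{CS} gives $a_j^\beta b_j^{\frac{1-\beta}2}\le\Gamma b_j^{\frac12}\le\Gamma(m_j/\mu)^{\frac12}$,
and we also have
\[
 a_j^\beta b_j^{\frac{1-\beta}2}=(\mu a_j)^{\frac\beta2}\Big(\frac{a_j}\mu\Big)^{\frac\beta2}b_j^{\frac{1-\beta}2}
 \le(\mu a_j)^{\frac\beta2}\Big(\frac{m_j}\mu\Big)^{\frac12}.\qedhere
\]
\end{proof}

We can now name the constant of Theorem \ref{thm:ge}:
\begin{equation}\label{sigma}
 \sigma:=\frac1{12\,\Gamma_1\Gamma_2}.
\end{equation}
For the remainder of the paper we assume \eqref{cond:S}, and we fix $K>0$ such that
\begin{equation}\label{K}
 |S(s)|\le\sigma\mu\qquad\text{for all }s\ge K.
\end{equation}
Where $v<K$, the sensitivity may be large. There, however, the sign of the production term limits the
gradient of $v$.

\begin{lemma}\label{lm:cacc}
There is $C>0$ such that $\rho_k^{-n}\iint_{Q_k\cap\{v<K\}}|\na v|^2\le C$ for all $k\in\N_0$.
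\end{lemma}

\begin{proof}
Let $\zeta\colon\R^n\to[0,1]$ be Lipschitz continuous with $\zeta=1$ on $B_{\rho_k}(x_0)$, $\zeta=0$
outside $B_{2\rho_k}(x_0)$ and $|\na\zeta|\le\rho_k^{-1}$. Since $u\ge0$, the function $\phi:=(K-v)_+$
satisfies
\begin{align*}
 \frac\tau2\dt\io\phi^2\zeta^2
 &\le-\io\zeta^2|\na\phi|^2-2\io\phi\zeta\na\phi\cdot\na\zeta+\io\phi v\zeta^2\\
 &\le-\frac12\io\zeta^2|\na\phi|^2+K^2\big(2\rho_k^{-2}+1\big)|B_{2\rho_k}|.
\end{align*}
We integrate over $((t_0-\rho_k^2)_+,t_0)$ and use $0\le\phi\le K$ and $\rho_k\le R$.
\end{proof}

Taken together, the three lemmata yield a bound at the critical scaling.

\begin{lemma}\label{lm:crit}
There is $\Lambda>0$ such that $m_k\le\Lambda$ for all $k\in\N_0$ and all base points.
\end{lemma}

\begin{proof}
Fix $k$ and let $M:=\max_{j\le k}m_j$. For $j\le k$, Lemma \ref{lm:d} gives
$d_j^{1/2}\le C+\Gamma_2(M/\mu)^{1/2}$. We split the last integral in \eqref{CS} into the parts where $v<K$
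and $v\ge K$. By \eqref{Sstar}, Lemma \ref{lm:cacc} and \eqref{K},
\[
 F_j\le\Big(\frac M\mu\Big)^{\frac12}\Big(C+\sigma\mu\,d_j^{\frac12}\Big)\le CM^{\frac12}+\sigma\Gamma_2M .
\]
Lemma \ref{lm:m}, applied to each index up to $k$, and \eqref{sigma} now show that
\[
 M\le C+CM^{\frac12}+\frac43\Gamma_1\Gamma_2\sigma M=C+CM^{\frac12}+\frac M9 .\qedhere
\]
\end{proof}

To improve on this, we count the cylinders on which the mass is not small and the sensitivity is not
small either. We abbreviate $S_k:=\sup_{Q_k}|S(v)|$ and note that $S_k$ is nonincreasing in $k$.

\begin{lemma}\label{lm:count}
For every $\eps>0$ there is $N\in\N$ such that for each base point the set
\[
 I:=\{k\in\N_0:\ a_k\ge\eps\text{ and }S_k>\sigma\mu\}
\]
has fewer than $N$ elements.
\end{lemma}

\begin{proof}
Choose $\ell\in\N$ with $2^{-\ell}(|B_1|\Lambda/\mu)^{1/2}\le\frac\eps2$ and let
$P_i:=Q_i\cap\{s\le t_0-\rho_{i+\ell}^2\}$. The measure of $Q_i\setminus P_i$ is at most
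$4^{-\ell}|B_1|\rho_i^{n+2}$. By the Cauchy--Schwarz inequality and Lemma \ref{lm:crit}, therefore,
$\iint_{Q_i\setminus P_i}u\le\frac\eps2\rho_i^n$, and thus
\begin{equation}\label{Pi}
 \iint_{P_i}u\ge\frac\eps2\rho_i^n\qquad\text{for all }i\in I.
\end{equation}
Let $k\in I$ and $(x,t)\in Q_k$. If $i\le k-\ell-1$ and $(y,s)\in P_i$, then $|x-y|\le2\rho_i$ and
$\frac34\,4^{-\ell}\rho_i^2\le t-s\le\rho_i^2$. The lower bound in \eqref{G} hence provides $c_1>0$,
depending only on $\Om$, $\tau$ and $\ell$, with
\[
 \frac1\tau e^{-\frac{t-s}\tau}G\Big(x,y,\frac{t-s}\tau\Big)\ge c_1\rho_i^{-n}.
\]
No point belongs to more than $\ell$ of the sets $P_i$. If $k$ is the $N$-th smallest element of $I$,
then at least $N-\ell-1$ elements $i$ of $I$ satisfy $i\le k-\ell-1$, and \eqref{vrep} and
\eqref{Pi} imply
\[
 v\ge\frac{c_1\eps}{2\ell}(N-\ell-1)\qquad\text{in }Q_k.
\]
We fix $N$ so large that the right-hand side exceeds $K$. Then \eqref{K} gives $S_k\le\sigma\mu$, which
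contradicts $k\in I$. So $I$ has no $N$-th element.
\end{proof}

Each exceptional cylinder costs no more than a constant factor, and we obtain the main result of
this section.

\begin{lemma}\label{lm:decay}
There is $C>0$ such that $m_k\le C2^{-k}$ for all $k\in\N_0$ and all base points.
\end{lemma}

\begin{proof}
We choose $\eps>0$ with $S_*(\mu\eps)^{\beta/2}\le\sigma\mu$ and take $I$ and $N$ from Lemma
\ref{lm:count}. The numbers $\gamma_i:=\mu^{-1}S_i\theta_i$ then satisfy
\begin{equation}\label{gamma}
 \gamma_i\le\sigma\quad\text{if }i\notin I,\qquad\qquad\gamma_i\le\frac{S_*}\mu\quad\text{if }i\in I.
\end{equation}
Let $w_j:=2^jm_j$. By \eqref{CS} we have $F_j\le S_j(m_j/\mu)^{1/2}d_j^{1/2}$. Inserting Lemma \ref{lm:d}
and using $S_j\le S_i$ for $i<j$, we find that
\[
 2^jF_j\le w_j^{\frac12}\Big(C+\Gamma_2\sum_{i=0}^{j-1}2^{\frac{i-j}2}\gamma_iw_i^{\frac12}\Big).
\]
Now fix $k$ and put
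\[
 W_k:=\max_{j\le k}w_j,\qquad V_k:=\max\{w_i:\ i\in I,\ i<k\},
\]
where $\max\emptyset:=0$. Since $\sum_{i<j}2^{(i-j)/2}<3$, it follows from \eqref{gamma} that
\[
 2^jF_j\le CW_k^{\frac12}\big(1+V_k^{\frac12}\big)+3\Gamma_2\sigma W_k\qquad\text{for all }j\le k.
\]
According to Lemma \ref{lm:m}, $w_l\le C+\Gamma_1\sum_{j\le l}2^{j-l}\,2^jF_j$ for every $l\le k$. Hence
\[
 W_k\le C+CW_k^{\frac12}\big(1+V_k^{\frac12}\big)+6\Gamma_1\Gamma_2\sigma W_k,
\]
where $6\Gamma_1\Gamma_2\sigma=\frac12$. By Young's inequality there thus is $c_1\ge1$ with
\[
 W_k\le c_1(1+V_k)\qquad\text{for all }k\in\N_0.
\]
Only elements of $I$ that are strictly smaller than $k$ enter $V_k$. Induction on their number $J$
therefore shows that $W_k\le(2c_1)^{J+1}$, and $J<N$.
\end{proof}

\section{A consumed signal}\label{sec:z}

We keep the assumptions of Section \ref{sec:cyl} and split off the recently produced part of $v$. For
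$\lambda\ge1$ let $g\in C^0(\Ombar\times[0,T))\cap C^{2,1}(\Ombar\times(0,T))$ be the solution of
\[
 \tau g_t=\Delta g-\lambda g+u,\qquad\partial_\nu g=0,\qquad g(\cdot,0)=0 .
\]

\begin{lemma}\label{lm:g}
There is $C>0$ such that $0\le g\le C\lambda^{-\frac14}$ in $\Om\times(0,T)$ for every $\lambda\ge1$.
\end{lemma}

\begin{proof}
At any base point,
\[
 0\le g(x_0,t_0)=\frac1\tau\int_0^{t_0}\!\!\io e^{-\lambda\frac{t_0-s}\tau}
 G\Big(x_0,y,\frac{t_0-s}\tau\Big)u(y,s)\,\mathrm dy\,\mathrm ds .
\]
For $s<t_1$ we have $t_0-s\ge R^2$, so by \eqref{sg1} and Lemma \ref{lm:basic} these times contribute at
most $C\lambda^{-1}$. On $Q_j\setminus Q_{j+1}$ we combine \eqref{Gpower} with the inequality
$\xi^{1/4}e^{-\lambda\xi}\le\lambda^{-1/4}$ for $\xi\ge0$ and see that the integrand is at most
$C\lambda^{-1/4}\rho_j^{-n-1/2}u$. By Lemma \ref{lm:decay}, the contribution of $Q_0$ is thus bounded by
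\[
 C\lambda^{-\frac14}\sum_{j=0}^\infty\rho_j^{-\frac12}a_j\le C\lambda^{-\frac14}\sum_{j=0}^\infty2^{-\frac j2}.\qedhere
\]
\end{proof}

Subtracting $g$ from a constant turns production into consumption.

\begin{lemma}\label{lm:z}
For every $\delta>0$ there are $C_\delta>0$ and
$z\in C^0(\Ombar\times[0,T))\cap C^{2,1}(\Ombar\times(0,T))$ with $\partial_\nu z=0$ and
\[
 \delta\le z\le2\delta,\qquad\tau z_t\ge\Delta z-u,\qquad|\na v+\na z|\le C_\delta
 \qquad\text{in }\Om\times(0,T).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lm:g} we can fix $\lambda$ such that $0\le g\le\delta$. Then $z:=2\delta-g$ solves
$\tau z_t=\Delta z+\lambda g-u$. The function $h:=v-g$ satisfies $\na h=\na v+\na z$ and
\[
 \tau h_t=\Delta h-h+(\lambda-1)g,\qquad\partial_\nu h=0,\qquad h(\cdot,0)=v_0.
\]
Consequently, \eqref{sg1} and \eqref{sg3} give
\[
 \norm\infty{\na h(\cdot,t)}\le C+C\lambda\delta\int_0^\infty\big(1+s^{-\frac12}\big)e^{-s}\,\mathrm ds
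 \qquad\text{for all }t\in(0,T).\qedhere
\]
\end{proof}

\section{Global existence of classical solutions}\label{sec:ge}

We are now in a position to use the functional of \cite[Section 5]{LL}, with $z$ in the role of the signal.

\begin{lemma}\label{lm:Lp}
If $T\in(0,\Tmax]$ is such that \eqref{Sstar} holds, then $\sup_{t\in(0,T)}\norm p{u(\cdot,t)}<\infty$ for
every $p\in[2,\infty)$.
\end{lemma}

\begin{proof}
Let $c_1:=1+(1+\frac1\tau)^2$. We choose $\delta>0$ so small that $r:=\frac12\tau\mu p\delta$ satisfies
\begin{equation}\label{choice}
 c_1r^2+8p^2S_*^2\delta^2\le\frac r\tau .
\end{equation}
This is possible because the left-hand side is quadratic in $\delta$ and the right-hand side is linear.
With $z$ from Lemma \ref{lm:z} we write
\[
 \Phi:=u^pz^{-r},\qquad\xi:=\frac{\na u}u,\qquad\eta:=\frac{\na z}z,\qquad\zeta:=S(v)\na v.
\]
Using the first equation of \eqref{sys} and $\tau z_t\ge\Delta z-u$, and integrating by parts, we obtain on $(0,T)$
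\begin{align*}
 \dt\io\Phi\le{}&-p\io\Phi\,\big((p-1)\xi-r\eta\big)\cdot(\xi-\zeta)
 +\frac r\tau\io\Phi\,\big(p\xi-(r+1)\eta\big)\cdot\eta\\
 &+\io\Phi\,\Big(p\kappa-\mu pu+\frac r\tau\,\frac uz\Big).
\end{align*}
By Young's inequality and $p\ge2$,
\begin{align*}
 p(p-1)\,\xi\cdot\zeta&\le\tfrac{p(p-1)}2|\xi|^2+\tfrac{p^2}2|\zeta|^2,\\
 pr\big(1+\tfrac1\tau\big)\xi\cdot\eta&\le\tfrac{p(p-1)}2|\xi|^2+\big(1+\tfrac1\tau\big)^2r^2|\eta|^2,\\
 -pr\,\eta\cdot\zeta&\le\tfrac{r^2}2|\eta|^2+\tfrac{p^2}2|\zeta|^2 .
\end{align*}
Moreover, $\zeta=S(v)(\na v+\na z)-S(v)z\eta$, so that $|\zeta|^2\le2S_*^2C_\delta^2+8S_*^2\delta^2|\eta|^2$.
Therefore
\[
 \dt\io\Phi\le\Big(c_1r^2+8p^2S_*^2\delta^2-\frac r\tau\Big)\io\Phi|\eta|^2
 +\big(2p^2S_*^2C_\delta^2+p\kappa\big)\io\Phi+\Big(\frac r{\tau\delta}-\mu p\Big)\io\Phi u .
\]
The first bracket is nonpositive by \eqref{choice}, and the last one equals $-\frac{\mu p}2$. Since
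$z\ge\delta$, there hence are $c_2,c_3>0$ with
\[
 \dt\io\Phi+\io\Phi\le\io z^{-r}u^p\Big(c_2-\frac{\mu p}2u\Big)\le c_3\qquad\text{on }(0,T).
\]
It follows that $\io\Phi$ is bounded on $(0,T)$, and so is $\io u^p\le(2\delta)^r\io\Phi$.
\end{proof}

Semigroup estimates turn this into a pointwise bound.

\begin{lemma}\label{lm:infty}
If $T\in(0,\Tmax]$ is such that \eqref{Sstar} holds, then
\[
 \sup_{t\in(0,T)}\big(\norm\infty{u(\cdot,t)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\big)<\infty .
\]
In particular, this is the case if $\inf_{\Om\times(0,T)}v>0$.
\end{lemma}

\begin{proof}
Fix $p>n$. Then $\frac12+\frac n{2p}<1$, and the variation-of-constants formula for $v$, Lemma \ref{lm:Lp},
\eqref{sg1} and \eqref{sg3} show that $v$ is bounded in $W^{1,\infty}(\Om)$ on $(0,T)$. Hence
$\norm p{uS(v)\na v}\le c_1$ on $(0,T)$ for some $c_1>0$. With
$c_2:=\sup_{\xi\ge0}\big((\kappa+1)\xi-\mu\xi^2\big)$, the representation of $u$ by means of
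$e^{t(\Delta-1)}$ and \eqref{sg2} yield
\[
 0\le u\le\norm\infty{u_0}+c_2+Cc_1\int_0^\infty\big(1+s^{-\frac12-\frac n{2p}}\big)e^{-s}\,\mathrm ds
 \qquad\text{in }\Om\times(0,T).
\]
The last assertion holds because, by continuity and \eqref{cond:S}, $S$ is bounded on $[c,\infty)$ for
every $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ge}]
Let $\sigma$ be given by \eqref{sigma}. If $\Tmax$ were finite, \eqref{vlow} would give
$\inf_{\Om\times(0,\Tmax)}v>0$. Lemma \ref{lm:infty} with $T=\Tmax$ would then contradict \eqref{ext}.
\end{proof}

\section{Boundedness}\label{sec:bd}

Lemma \ref{lm:infty} admits $T=\infty$, so it remains to keep $v$ away from zero. We do this by showing
that under condition \eqref{cond:kappa} the population cannot die out.

\begin{lemma}\label{lm:persist}
If \eqref{cond:kappa} holds, then $\inf_{t\ge1}\io u(\cdot,t)>0$.
\end{lemma}

\begin{proof}
By \eqref{cond:kappa} and \eqref{cond:S} we can choose $\omega\in(0,\kappa)$, $\eps\in(0,1)$ and $A>0$ such that
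\[
 \frac{S(s)^2}{4(1-\eps)}\le\frac{\omega-\eps}{s^2}+2A\qquad\text{for all }s>0 .
\]
Testing the equations in \eqref{sys} with $\frac1u$ and $\frac1v$, respectively, gives
\begin{align*}
 \dt\io\log u&\ge\eps\io|\na\log u|^2-\frac1{4(1-\eps)}\io S(v)^2|\na v|^2+\kappa|\Om|-\mu\io u,\\
 \tau\dt\io\log v&=\io|\na\log v|^2-|\Om|+\io\frac uv .
\end{align*}
In view of \eqref{Y}, the function $\mathcal F:=\io\log u+\omega\tau\io\log v-AY$ thus satisfies, with
$c_1:=\mu+\frac{2A\kappa}\mu$,
\begin{equation}\label{Fprime}
 \mathcal F'\ge\eps\io|\na\log u|^2+\eps\io|\na\log v|^2+\omega\io\frac uv+A\io u^2
 +(\kappa-\omega)|\Om|-c_1\io u .
\end{equation}

Consider a time at which $\mathcal F'<0$; the constants below do not depend on it. Then
$\io u\ge c_2:=\frac{(\kappa-\omega)|\Om|}{c_1}$, and by Lemma \ref{lm:basic} each of the first four
integrals in \eqref{Fprime} is bounded by a constant $c_3$. The set $E:=\{u\ge\frac{c_2}{2|\Om|}\}$ satisfies
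$\int_Eu\ge\frac{c_2}2$ and hence $|E|\ge\frac{c_2^2}{4c_3}$. The mean of $\log u$ over $E$ is bounded from
below by the definition of $E$. The same is true of the mean of $\log v$, because
$-\log v\le\frac1v\le\frac{2|\Om|}{c_2}\frac uv$ on $E$. By Poincar\'e's inequality,
\[
 \Big|\frac1{|\Om|}\io\phi-\frac1{|E|}\int_E\phi\Big|\le C|E|^{-\frac12}\norm2{\na\phi}
 \qquad\text{for all }\phi\in W^{1,2}(\Om),
\]
so that $\io\log u$ and $\io\log v$ are bounded from below, too. Since $Y$ is bounded, we have found
$c_4>0$ such that $\mathcal F\ge-c_4$ whenever $\mathcal F'<0$.

It follows that $\mathcal F\ge\min\{\mathcal F(1),-c_4\}$ on $[1,\infty)$. By Jensen's inequality,
\[
 |\Om|\log\Big(\frac1{|\Om|}\io u\Big)\ge\io\log u\ge\mathcal F-\omega\tau\io v,
\]
and Lemma \ref{lm:basic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bd}]
If $S$ is bounded on $(0,1)$, then it is bounded on $(0,\infty)$, and \eqref{Sstar} holds with $T=\infty$. If
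\eqref{cond:kappa} holds, then by \eqref{G} there is $c_1>0$ such that
\[
 v(\cdot,t)\ge\frac1\tau\int_{t-2}^{t-1}e^{\frac{t-s}\tau(\Delta-1)}u(\cdot,s)\,\mathrm ds
 \ge c_1\inf_{s\ge1}\io u(\cdot,s)\qquad\text{for all }t\ge3.
\]
Lemma \ref{lm:persist} and \eqref{vlow} thus show that $\inf_{\Om\times(0,\infty)}v>0$. In both cases Lemma
\ref{lm:infty} applies with $T=\infty$.
\end{proof}

\appendix
\section{Estimates for the Neumann heat kernel}\label{sec:kernel}

Let $G(x,y,t)=G(y,x,t)$ be the kernel of the Neumann heat semigroup $(e^{t\Delta})_{t\ge0}$ in $\Om$. The
following bounds are classical. For the upper estimates see \cite{EI} or \cite[Theorem 2.2]{Mora}, and
for the lower estimate see \cite{CK} or \cite{GS}.

\begin{lemma}
Let $\Om\subset\R^n$ be a bounded domain with smooth boundary and $L>0$. There is $C=C(\Om,L)>0$ such that
for all $x,y\in\Ombar$ and $t\in(0,L]$
\begin{gather}
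 \frac1Ct^{-\frac n2}e^{-\frac{C|x-y|^2}t}\le G(x,y,t)\le Ct^{-\frac n2}e^{-\frac{|x-y|^2}{Ct}},\label{G}\\
 |\na_xG(x,y,t)|+|\na_yG(x,y,t)|\le Ct^{-\frac{n+1}2}e^{-\frac{|x-y|^2}{Ct}}.\label{gradG}
\end{gather}
\end{lemma}

We have used this with $L=\max\{2R^2,R^2/\tau\}$, which depends on $\Om$ and $\tau$ only. For every $j>0$ the
function $t^{-j/2}e^{-|x-y|^2/(Ct)}$ is bounded by a multiple of $(|x-y|+\sqrt t)^{-j}$. After enlarging $C$
we therefore also have
\begin{equation}\label{Gpower}
 G\le Ct^{\frac14}\big(|x-y|+\sqrt t\big)^{-n-\frac12}\qquad\text{and}\qquad
 |\na_xG|+|\na_yG|\le C\big(|x-y|+\sqrt t\big)^{-n-1}.
\end{equation}

\begin{lemma}
Let $p\in[1,\infty]$. There is $C>0$ such that for all $t>0$
\begin{align}
 \|e^{t\Delta}\phi\|_{W^{1,\infty}(\Om)}&\le C\big(1+t^{-\frac12-\frac n{2p}}\big)\norm p\phi
 &&\text{if }\phi\in L^p(\Om),\label{sg1}\\
 \norm\infty{e^{t\Delta}\na\cdot\phi}&\le C\big(1+t^{-\frac12-\frac n{2p}}\big)\norm p\phi
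 &&\text{if }\phi\in C^1(\Ombar;\R^n),\ \phi\cdot\nu=0,\label{sg2}\\
 \|e^{t\Delta}\phi\|_{W^{1,\infty}(\Om)}&\le C\|\phi\|_{W^{1,\infty}(\Om)}
 &&\text{if }\phi\in W^{1,\infty}(\Om).\label{sg3}
\end{align}
\end{lemma}

\begin{proof}
For $t\le1$, \eqref{sg1} and \eqref{sg2} follow from \eqref{G}, \eqref{gradG} and H\"older's inequality, in the
second case after an integration by parts. Since $\io G(x,y,t)\,\mathrm dy=1$, we have
\[
 \na e^{t\Delta}\phi(x)=\io\na_xG(x,y,t)\big(\phi(y)-\phi(x)\big)\,\mathrm dy,
\]
and \eqref{sg3} follows from \eqref{gradG} and the Lipschitz continuity of $\phi$. For $t>1$ we write
$e^{t\Delta}=e^{\frac12\Delta}e^{(t-1)\Delta}e^{\frac12\Delta}$ and use that the middle factor is a contraction
on $L^\infty(\Om)$.
\end{proof}

\end{document}
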